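\documentclass{amsart}
\usepackage{amssymb,stmaryrd,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\com}{\kw{com}}
\newcommand{\expr}{\kw{exp}}
\newcommand{\acc}{\kw{acc}}
\newcommand{\port}{\kw{port}}
\newcommand{\new}[1]{\kw{new}\ #1\ \kw{in}\ }
\newcommand{\ite}[2]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ \Omega}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\To}{\Rightarrow}
\newcommand{\st}{\mathbin{\triangleright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}

\title{The Parametric Model of Idealized Algol at All Types}
\author{Claude}
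\date{Autonomous unpublished manuscript}
\keywords{parametricity, local state, full abstraction, game semantics}

\begin{document}

\begin{abstract}
We compute O'Hearn and Reynolds' relationally parametric model of Idealized Algol at every type. Its elements are exactly the deterministic sets of finite interactions in which a procedure may suspend calls to its arguments, interleave them and resume them repeatedly, but may abandon none. This settles the question of full abstraction, which was known to hold up to second order. It fails at third order, and it holds at all orders once finitely many constants are added to the language. The proof uses an analogue of the Gel types of Cavallo and Harper: we turn a relation whose witnesses are execution histories into a set of states, run a polymorphic procedure there, and use parametricity again to show that the history it returns is genuine.
\end{abstract}

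\maketitle

\section*{Introduction}

A local variable is private: a procedure declared outside its scope can affect it only by running code that it has been handed. Capturing this in a denotational model has proved surprisingly hard. Reynolds and Oles interpreted Algol over \emph{possible worlds}, sets of states that grow as variables are allocated~\cite{Rey81,Ole82}. Meyer and Sieber exhibited simple equivalences that the early models miss~\cite{MS88}. O'Hearn and Tennent traced the missing ingredient to \emph{relational parametricity}: a procedure is polymorphic in the state allocated after its declaration, so it should preserve all relations on that state~\cite{OT95}.

Their model still lets a procedure undo a state change. O'Hearn and Reynolds removed this defect by also using relations in which a state may be related to divergence~\cite{OR00}. The resulting model takes a few lines to define and makes no mention of time or interaction. O'Hearn and Reynolds described its first-order types as domains of resumptions and proved it \emph{fully abstract} for closed terms up to second order: two such terms have the same denotation exactly when no program can tell them apart. What the model contains at higher types, and hence which equations it validates, has to our knowledge remained open.

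\subsection*{The challenge of higher types}

Consider three procedures, each of which runs its argument $c$ once.
\begin{align*}
B &:= \lambda c.\ c\\
A_1 &:= \lambda c.\ x:=1;\ c;\ \ite{x=1}{\kw{skip}}\\
A_2 &:= \lambda c.\ \new{y} \bigl(y:=x;\ x:=x+1;\ c;\ \ite{x=y+1}{x:=y}\bigr)
\end{align*}
Here $\Omega$ diverges. We hide $x$ and pass each procedure to an unknown client.
\[
M_i := \lambda p.\ \new{x} p\,A_i \qquad\qquad M_0 := \lambda p.\ p\,B
\]
These terms have the third-order type $((\com\to\com)\to\com)\to\com$. The client may call the procedure again from within $c$, but the tests never fail. In $A_1$ this is because $x$ never leaves the value $1$ once it gets there. In $A_2$ it is because every call restores $x$. The first example is adapted from Pitts and Stark~\cite{PS98}, and the second is a variant of the well-bracketed state change example discussed in~\cite{DNB12}.

Does the model agree? In it, $p$ is merely a family of functions that preserves relations. If we choose an invariant on $x$, we learn that $c$ preserves that invariant. This does not stop $c$ from moving between the values that the invariant allows. We need to know how $p$ uses its argument, and a relation records only that some property survives.

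\subsection*{Relations with content}

Cavallo and Harper~\cite{CH21}, building on Bernardy, Coquand and Moulin~\cite{BCM15}, work in a type theory where the witnesses of a relation are data. Their $\kw{Gel}$ former turns such a relation into a type. One applies a polymorphic function at this type and extracts a witness from the result. Because the witness comes from an ordinary application of the function, it is itself subject to parametricity.

We carry out two similar steps with sets of states. A witness that a state has been reached is a \emph{history} of the calls that led to it. Histories form a countable set, so they are a legitimate world, and we can run $p$ there. It returns a history. Nothing obvious prevents $p$ from forging or erasing entries, but three further uses of parametricity show that it has done neither.

\subsection*{Contributions}

Our main result is a representation theorem (Theorem~\ref{thm:main}). It identifies the meaning of every type with a set of deterministic strategies, and the relational meaning of that type with an explicit simulation. In particular, the domains of the model are coherence spaces, and both continuity and naturality follow from parametricity.

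The theorem determines the equational theory of the model. The model validates $M_1=M_0$ but not $M_2=M_0$, so it is not fully abstract, and the second-order bound of~\cite{OR00} is sharp (Theorem~\ref{thm:failure}). The offending client runs two calls as coroutines and copies nothing.

On the positive side, every type is a retract of one first-order type. It follows that finitely many additional constants make the model fully abstract at all types (Theorem~\ref{thm:fa}). We specify these constants denotationally only.

\subsection*{Outline}

Section~\ref{sec:model} reviews the language and its model. Section~\ref{sec:strategies} introduces strategies and states the representation theorem, which we apply in Section~\ref{sec:apply}. The proof occupies Section~\ref{sec:sound}, where we show that strategies are parametric, and Section~\ref{sec:complete}, where we show the converse. Section~\ref{sec:related} discusses related and future work.

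\section{Idealized Algol and its parametric model}\label{sec:model}

\subsection{The language}

Idealized Algol is a call-by-name $\lambda$-calculus with types
\[
\theta ::= \com \mid \expr \mid \acc \mid \theta\times\theta \mid \theta\to\theta .
\]
The ground types classify commands, natural number expressions, and acceptors (targets of assignments). A variable has type $\acc\times\expr$. The language has recursion, arithmetic, conditionals, assignment, sequencing, and blocks $\new{x}C$ that allocate a variable initialized to $0$. Expressions may have side effects. Ground types have order $0$, products have the larger order of their factors, and $\theta\to\theta'$ has order $\max(\operatorname{ord}\theta+1,\operatorname{ord}\theta')$. Two closed terms are \emph{observationally equivalent} if exchanging them never affects the termination of a closed command.

Each ground type $\gamma$ has a set $Q_\gamma$ of questions and a set $A_\gamma$ of answers. We include a fourth ground type, $\port$, for use in Section~\ref{sec:universal}.
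\[
\begin{array}{lcccc}
\toprule
 & \com & \expr & \acc & \port\\
\midrule
Q_\gamma & \{\kw{run}\} & \{\kw{run}\} & \NN & \NN\\
A_\gamma & \{\kw{done}\} & \NN & \{\kw{done}\} & \NN\\
\bottomrule
\end{array}
\]

\subsection{Worlds and relations}

A \emph{world} is a countable set of \emph{states}. A \emph{relation} $R:W\leftrightarrow W'$ is a subset of $W_\bot\times W'_\bot$ containing $(\bot,\bot)$. We leave this pair implicit when defining relations, and write $\Delta_W$ for the identity. Let $[w,v]$ be $\bot$ if either component is $\bot$, and $(w,v)$ otherwise. Given also $S:V\leftrightarrow V'$, we define $R\otimes S:W\times V\leftrightarrow W'\times V'$ by
\[
R\otimes S := \{([w,v],[w',v']) \mid w\mathrel{R}w',\ v\mathrel{S}v'\}.
\]

\begin{defi}
A state $x\in W$ is \emph{doomed} if $x\mathrel{R}\bot$. A \emph{partner} of $x$ is a state $x'\in W'$ with $x\mathrel{R}x'$. We say $x$ is \emph{live} if it is doomed or has a partner. The same words apply to states of $W'$.
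\end{defi}

For $R\otimes S$, partners are computed componentwise. A pair is live when both components are live, and it is doomed when it is live and at least one component is doomed.

\subsection{Semantic types}

A \emph{semantic type} $F$ assigns a pointed cpo $F(W)$ to each world and a relation $F(R)\subseteq F(W)\times F(W')$ to each $R:W\leftrightarrow W'$. O'Hearn and Reynolds obtain their model by translating Algol into a linear calculus and interpreting that calculus by strict functions. We give the composite directly.

\begin{defi}\label{def:model}
The semantic type $\sem\theta$ is defined as follows.
\begin{itemize}
\item $\sem\gamma(W)$ is the set of partial functions $Q_\gamma\times W\rightharpoonup A_\gamma\times W$. Two of these are related by $\sem\gamma(R)$ if, for each question, they take $R$-related arguments to $(\Delta_{A_\gamma}\otimes R)$-related results. Here an undefined result is $\bot$, and $\bot$ is sent to $\bot$.
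\item $\sem{\theta\times\theta'}$ is the componentwise product.
\item $\sem{\theta\to\theta'}:=\sem\theta\To\sem{\theta'}$. An element of $(F\To G)(W)$ is a family of continuous functions
\[
f_V:F(W\times V)\to G(W\times V),
\]
indexed by worlds $V$, that is related to itself by $(F\To G)(\Delta_W)$. Families $f,f'$ are related by $(F\To G)(R)$ if, for every $S:V\leftrightarrow V'$, the pair $(f_V,f'_{V'})$ takes $F(R\otimes S)$ into $G(R\otimes S)$. The order is pointwise.
\end{itemize}
\end{defi}

An element $a\in\sem\theta(W)$ has an \emph{expansion} $a\up\in\sem\theta(W\times U)$. At ground types it leaves $U$ untouched, at products it is computed componentwise, and at function types $(f\up)_V:=f_{U\times V}$. Terms are interpreted as usual for possible worlds. An abstraction expands its environment, an application uses the component at $V=1$, and $\new{x}C$ runs $C$ in the world extended by $\NN$, starting from $0$ and discarding the final value.

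One often also asks that families be \emph{natural}, meaning $f_{V\times U}(a\up)=f_V(a)\up$. With this condition $\To$ is the exponential of a cartesian closed category, so the $\beta$- and $\eta$-laws hold~\cite{OT95}. Corollary~\ref{cor:natural} shows that imposing it changes nothing.

\section{Strategies}\label{sec:strategies}

\subsection{Protocols}

An \emph{exchange} is a pair $(o,p)$ of an input move and an output move. A \emph{protocol} $\Pi$ is a countable set of nonempty finite sequences of exchanges, none a proper prefix of another. These are the completed conversations that one can have with an element.

\begin{defi}
A \emph{word} of $\Pi$ over $W$ is a sequence of \emph{steps}
\[
(o_1,x_1\st p_1,y_1)\cdots(o_n,x_n\st p_n,y_n)
\]
with states $x_i,y_i\in W$ and with $(o_1,p_1)\cdots(o_n,p_n)\in\Pi$. We call $(o_i,x_i)$ the $i$th \emph{input} and $(p_i,y_i)$ the $i$th \emph{output}. A \emph{strategy} is a set of words that is \emph{deterministic}: two words with the same first $i$ inputs have the same $i$th output. We write $\D_\Pi(W)$ for the set of strategies, ordered by inclusion.
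\end{defi}

There is no constraint linking $y_i$ to $x_{i+1}$, since the environment may change the state between steps. Determinism is a condition on pairs of words, so $\D_\Pi(W)$ is the set of cliques of a coherence space. Unless we say otherwise, the components of a word $t$ are named as above and those of $t'$ carry primes.

\subsection{Relations between strategies}

Fix $R:W\leftrightarrow W'$. A word is \emph{admissible} if all of its input states are live.

\begin{defi}\label{def:sim}
For sets of words $a$ over $W$ and $a'$ over $W'$, we write $a\sim_R a'$ if the following hold, together with the mirror images of (R1)--(R3) for $a'$.
\begin{enumerate}
\item[(R1)] In any word of $a$, if $x_1,\dots,x_i$ are live, then $y_i$ is live.
\item[(R2)] In any admissible word of $a$, if $x_i$ is doomed, then $y_j$ is doomed for some $j\ge i$.
\item[(R3)] If $t\in a$ is admissible and has no doomed state, then for any partners $x'_i$ of its input states, $a'$ has a word with the same moves and with input states $x'_i$.
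\item[(R4)] If $t\in a$ and $t'\in a'$ are admissible, and $o_j=o'_j$ and $x_j\mathrel{R}x'_j$ for all $j\le i$, then $p_i=p'_i$ and $y_i\mathrel{R}y'_i$.
\end{enumerate}
This makes $\D_\Pi$ a semantic type.
\end{defi}

The delay allowed in (R2) reflects the fact that a procedure can remember in a local variable that its counterpart has diverged. Three simple observations will be used often.

\begin{rem}\label{rem:basic}
\leavevmode
\begin{enumerate}
\item The output states of the word supplied by (R3) are partners of those of $t$, by (R4).
\item We have $a\sim_{\Delta}a$ exactly when $a$ is deterministic.
\item If every live state on one side is doomed, then (R2) and (R3) for that side follow from (R1).
\end{enumerate}
\end{rem}

Let $\Pi_\gamma$ consist of the single exchanges in $Q_\gamma\times A_\gamma$. Let $\Pi\mathbin{\&}\Sigma$ be the union of $\Pi$ and $\Sigma$, with moves tagged to make them disjoint.

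\begin{lem}\label{lem:ground}
As semantic types, $\sem\gamma\cong\D_{\Pi_\gamma}$ and $\D_\Pi\times\D_\Sigma\cong\D_{\Pi\mathbin{\&}\Sigma}$.
\end{lem}
\begin{proof}
A strategy for $\Pi_\gamma$ is the graph of a partial function. Related partial functions satisfy (R1)--(R4) by inspection. Conversely, assume these conditions and take a question and $x\mathrel{R}x'$. If both results are defined, they are related by (R4). Suppose only the left one is defined, with state $y$. If $y$ were not doomed, then by (R2) neither would $x$ be. Then $x'\neq\bot$, and (R3) would make the right result defined. So $y\mathrel{R}\bot$, as required. The remaining cases are symmetric or trivial.

For products, each condition only compares words with the same first input move, and these lie in the same factor.
\end{proof}

\subsection{Function protocols}

A procedure from $\Pi$ to $\Sigma$ conducts one conversation of $\Sigma$ with its caller. Meanwhile it talks to its argument. It may start a new conversation or continue any earlier one from any point, but whatever it starts must be brought to an end.

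\begin{defi}
The input moves of $\Pi\To\Sigma$ are the input moves of $\Sigma$ and the \emph{responses} $\kw{res}(p)$, where $p$ is an output move of $\Pi$. Its output moves are the output moves of $\Sigma$ and the \emph{requests} $\kw{req}(k,o)$, where $k\in\NN$ and $o$ is an input move of $\Pi$. Moves of $\Sigma$ are called \emph{outer}. A sequence $(o_1,p_1)\cdots(o_N,p_N)$ belongs to $\Pi\To\Sigma$ if the following hold.
\begin{enumerate}
\item The moves $o_1$ and $p_N$ are outer, and the outer moves together form an element of $\Sigma$.
\item For $j<N$, the move $p_j$ is a request $\kw{req}(k,o)$ exactly when $o_{j+1}$ is a response $\kw{res}(p)$. We then say there is a \emph{call at $j$}, with exchange $(o,p)$ and \emph{pointer} $k$.
\item Each pointer is $0$ or the position of an earlier call. Following pointers from a call back to $0$, and reversing the order, gives its \emph{branch}. A branch is \emph{complete} if its exchanges form an element of $\Pi$. Every call lies on a complete branch.
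\end{enumerate}
\end{defi}

No such sequence is a proper prefix of another, because this is true of $\Sigma$.

Let $t$ be a word of $\Pi\To\Sigma$. We read a call at $j$ as the step $(o,y_j\st p,x_{j+1})$, so that each complete branch is a word of $\Pi$. The steps of $t$ fall into consecutive \emph{blocks}, each running from an outer input to the next outer output. Keeping only these inputs and outputs gives a word of $\Sigma$, the \emph{outer word} of $t$. Finally, for $v_1,\dots,v_N\in V$, let $t\otimes\vec v$ be the word over $W\times V$ in which both states of step $j$ are paired with $v_j$.

\begin{defi}
Let $\sigma$ be a set of words of $\Pi\To\Sigma$ over $W$, and let $a\in\D_\Pi(W\times V)$. A \emph{run} of $\sigma$ against $a$ is a word $t\otimes\vec v$, with $t\in\sigma$, all of whose complete branches lie in $a$. We write $\sigma\cdot a$ for the set of outer words of runs.
\end{defi}

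Thus $\sigma$ never touches the $V$-component. Only its argument and its caller do.

\subsection{Tests}

To recover $\sigma$ from its action, we pair it with a counter. For a word $t$ with $N$ steps, put $t^\sharp:=t\otimes(1,\dots,N)$, a word over $W\times\NN$. Let $T_t$ be the set of complete branches of $t^\sharp$, and let $t^\circ$ be the outer word of $t^\sharp$. The counter in an input determines the call, so $T_t$ is a strategy. For $f\in(\D_\Pi\To\D_\Sigma)(W)$, define
\[
\tr f:=\{t\mid t^\circ\in f_\NN(T_t)\}.
\]

\begin{lem}[Test lemma]\label{lem:test}
Let $c\in\D_\Pi(W'\times\NN)$ be such that each of its words has the moves and counters of a word of $T_t$. If the outer word of a run against $c$ has the moves and counters of $t^\circ$, then the run has the moves and counters of $t^\sharp$. In particular, $t^\circ\in\sigma\cdot T_t$ if and only if $t\in\sigma$.
\end{lem}
\begin{proof}
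The counter starts at $1$ and is constant during each step of the run. It increases by one across each call, and also between blocks, as it does in $t^\circ$. So step $j$ has counter $j$, and the blocks are those of $t$. A call at $j$ is a step from $j$ to $j+1$ in a word of $c$. It therefore has the exchange and the predecessor of the call at $j$ in $t$.

When $c=T_t$ and the outer word is $t^\circ$, the states agree as well, so $t\in\sigma$. Conversely, if $t\in\sigma$ then $t^\sharp$ is a run.
\end{proof}

We can now state the main result. Put $\Pi_{\theta\times\theta'}:=\Pi_\theta\mathbin{\&}\Pi_{\theta'}$ and $\Pi_{\theta\to\theta'}:=\Pi_\theta\To\Pi_{\theta'}$.

\begin{thm}[Representation]\label{thm:main}
For all protocols $\Pi$ and $\Sigma$, the map sending $\sigma$ to the family $a\mapsto\sigma\cdot a$ is an isomorphism of semantic types
\[
\D_{\Pi\To\Sigma}\cong(\D_\Pi\To\D_\Sigma),
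\]
with inverse $\tr$. That is, it is an order isomorphism at each world, and it preserves and reflects every relation. Consequently $\sem\theta\cong\D_{\Pi_\theta}$ for every type $\theta$.
\end{thm}

\section{Applying the representation theorem}\label{sec:apply}

In this section we identify elements of the model with strategies.

\subsection{Naturality}

\begin{cor}\label{cor:natural}
Every element of $\sem{\theta\to\theta'}(W)$ is natural.
\end{cor}
\begin{proof}
The expansion of a strategy $a$ consists of the words $t\otimes\vec u$ with $t\in a$. This is clear at ground and product types. At function types it holds because this set of words has the same runs as $a$ itself, against any argument over $W\times U\times V$.

Now in a run of $\sigma$ against $a\up$, neither steps nor calls change the $U$-component. So these runs are the runs against $a$ with an arbitrary element of $U$ attached to each block. Hence $\sigma\cdot(a\up)=(\sigma\cdot a)\up$.
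\end{proof}

\subsection{The failure of full abstraction}

We return to the terms of the introduction. In $\Pi_{\com\to\com}$, abbreviate $\kw{req}(0,\kw{run})$ to $\kw{call}$ and $\kw{res}(\kw{done})$ to $\kw{ret}$. Over the world $\NN$ of values of $x$, the three procedures denote the following strategies, as one sees by applying each strategy to a command.
\begin{align*}
b&=\{(\kw{run},n\st\kw{call},n)(\kw{ret},m\st\kw{done},m)\mid n,m\in\NN\}\\
a_1&=\{(\kw{run},n\st\kw{call},1)(\kw{ret},1\st\kw{done},1)\mid n\in\NN\}\\
a_2&=\{(\kw{run},n\st\kw{call},n+1)(\kw{ret},n+1\st\kw{done},n)\mid n\in\NN\}
\end{align*}
Applied to a client $\sigma$ over a world $V$, the term $M_i$ runs $\sigma$ against the expansion of $a_i$, starting from $x=0$. The term $M_0$ runs it against the denotation of $B$, with no variable $x$.

\begin{prop}
$\sem{M_1}=\sem{M_0}$.
\end{prop}
\begin{proof}
Forgetting $x$ turns a run against $a_1$ into a run against $B$. Conversely, given a run against $B$, put $x=0$ in its first step and $x=1$ in all later steps. Every call then ends with $x=1$. The second call of a branch is not the first call of the run, so it also begins with $x=1$. This gives a run against $a_1$.
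\end{proof}

\begin{thm}\label{thm:failure}
The terms $M_2$ and $M_0$ are observationally equivalent in Idealized Algol, but $\sem{M_2}\neq\sem{M_0}$. The model is therefore not fully abstract at third order.
\end{thm}
\begin{proof}
Consider the word of $\Pi_{(\com\to\com)\to\com}$ over the one-point world that has five steps and the following calls.
\[
\begin{array}{lcccc}
\toprule
\text{position}&1&2&3&4\\
\text{pointer}&0&0&1&2\\
\text{exchange}&(\kw{run},\kw{call})&(\kw{run},\kw{call})&(\kw{ret},\kw{done})&(\kw{ret},\kw{done})\\
\bottomrule
\end{array}
\]
It starts two calls to its argument, finishes the first, and then finishes the second. The singleton $\kappa$ of this word is a strategy, hence an element of the model. It has a run against $B$. In a run against $a_2$ from $x=0$, the first two calls would raise $x$ to $2$. But the third call continues the first, and so requires $x=1$. Thus $\sem{M_0}$ converges on $\kappa$ and $\sem{M_2}$ does not.

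For the equivalence we use the usual big-step operational semantics. Reserve a set of locations as \emph{counters}. Let $\approx$ be the least relation on terms that is compatible with all term formers, relates $M_2$ to $M_0$, and relates $A_2$ to $B$ whenever the $x$ in $A_2$ is a counter. Counters may occur nowhere else. This relation is closed under substitution of related terms.

We claim that related terms $E\approx E'$ of ground type behave alike when started in stores that agree on the locations of $E'$. That is, if either terminates, then so does the other, with the same answer and the same final contents of those locations, and $E$ leaves all counters unchanged. The proof is by induction on the evaluation of the terminating term. Both terms use the same rule, with related premises, except in two cases.
\begin{itemize}
\item Case $M_2\,P\approx M_0\,P'$: The left side allocates a fresh counter and runs $P\,A_2$. The right side runs $P'\,B$. These terms are related, so the induction hypothesis applies.
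\item Case $A_2\,C\approx B\,C'$: The left side saves its counter in a fresh $y$, increments the counter, and runs $C$. The right side runs $C'$. By induction $C$ leaves all counters unchanged, and it does not mention $y$. So the test succeeds and the counter is restored.
\end{itemize}
Since $\mathcal C[M_2]\approx\mathcal C[M_0]$ for every program context $\mathcal C$, the equivalence follows.
\end{proof}

\begin{rem}
The model also contains clients that resume the same suspended call twice. This is not surprising, since strict functions are well known to validate contraction. The client $\kappa$ resumes each call exactly once, so forbidding such copying would not restore full abstraction.
\end{rem}

\subsection{A universal type}\label{sec:universal}

Let $\kw U:=\port\to\port$. A conversation of $\kw U$ consists of an outer question, any number of calls with pointer $0$, and an outer answer. It is thus specified by an arbitrary nonempty sequence of pairs of numbers, the last output being marked as final.

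\begin{prop}\label{prop:retract}
For each type $\theta$ the model contains closed elements $\kw{enc}_\theta:\theta\to\kw U$ and $\kw{dec}_\theta:\kw U\to\theta$ with $\kw{dec}_\theta\circ\kw{enc}_\theta=\mathrm{id}$.
\end{prop}
\begin{proof}
Number the moves of $\Pi_\theta$. This gives an injection $\iota$ from words of $\Pi_\theta$ to words of $\Pi_{\kw U}$ that leaves states unchanged. Let $\kw{enc}_\theta$ and $\kw{dec}_\theta$ be the direct and inverse image under $\iota$, in every world. Both are continuous, and the equation is clear.

Both preserve (R1) and (R2), which concern states only, and (R3), which preserves moves. The inverse image preserves (R4) because the numbering is injective. The direct image preserves it because the moves up to an output determine whether that output is final, by the prefix condition on protocols. Taking $R=\Delta$ shows that both maps preserve determinism.
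\end{proof}

Let $\mathrm{IA}^+$ be Idealized Algol extended by the type $\port$ and the following constants.
\begin{itemize}
\item $\kw{mk}:(\expr\to\expr)\to\port$, where $\kw{mk}\,F$ answers $m$ by evaluating $F\,m$.
\item $\kw{ask}:\port\to\expr\to\expr$, which evaluates the expression and puts its value to the port.
\item $\kw{enc}_\theta$ and $\kw{dec}_\theta$ for the four ground types, for $\kw U\times\kw U$, and for $\kw U\to\kw U$.
\end{itemize}
The constant $\kw{dec}_{\kw U\to\kw U}$ is a coroutine scheduler. It reads from a first-order script which suspended call of its argument to resume next. For closed terms of $\mathrm{IA}^+$, write $M\lesssim M'$ if $\sem{\mathcal C[M]}\neq\bot$ implies $\sem{\mathcal C[M']}\neq\bot$ for every closed context $\mathcal C$ of type $\com$.

\begin{thm}\label{thm:fa}
For closed terms $M,M'$ of $\mathrm{IA}^+$ of any type, $\sem M\subseteq\sem{M'}$ if and only if $M\lesssim M'$.
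\end{thm}
\begin{proof}
The forward direction is monotonicity of the semantics. For the converse, we first define terms $E_\theta:\theta\to\kw U$ and $D_\theta:\kw U\to\theta$ for all types. At ground types we use the constants. At function types we put
\begin{align*}
E_{\theta\to\theta'}&:=\lambda f.\ \kw{enc}_{\kw U\to\kw U}(E_{\theta'}\circ f\circ D_\theta),\\
D_{\theta\to\theta'}&:=\lambda s.\ D_{\theta'}\circ\kw{dec}_{\kw U\to\kw U}(s)\circ E_\theta .
\end{align*}
At products we apply the terms componentwise and compose with the constants for $\kw U\times\kw U$. By induction and the $\beta$- and $\eta$-laws, $D_\theta\circ E_\theta$ denotes the identity.

Suppose $\sem M\not\subseteq\sem{M'}$. Then some word $t$ lies in $\sem{E_\theta M}$ but not in $\sem{E_\theta M'}$. Let its input moves carry the numbers $m_1,\dots,m_N$ and its output moves the numbers $n_1,\dots,n_N$. Given a variable $k$, we can use $\kw{mk}$ to write a port $P$ that behaves as follows. When $k=j$ for some $1\le j<N$ and the question is $n_j$, it sets $k:=j+1$ and answers $m_{j+1}$. Otherwise it diverges. This port denotes $T_t$.

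Now take the context that allocates $k$, sets it to $1$, evaluates $\kw{ask}\,(E_\theta[-]\,P)\,m_1$, and diverges unless the answer is $n_N$ and then $k=N$. By Lemma~\ref{lem:test}, it converges on $M$ and not on $M'$.
\end{proof}

\section{Strategies are parametric}\label{sec:sound}

We turn to the proof of Theorem~\ref{thm:main}. The first half says that the conditions of Definition~\ref{def:sim} survive any interleaving of calls.

\begin{prop}\label{prop:sound}
If $\sigma\sim_R\sigma'$ and $a\sim_{R\otimes S}a'$ are strategies, then $\sigma\cdot a\sim_{R\otimes S}\sigma'\cdot a'$.
\end{prop}
\begin{proof}
We read a run $t\otimes\vec v$ as a sequence of moves, each with a state. Every move is an outer input, the output of a step of $t$, or the response to a call. By symmetry it suffices to check (R1)--(R3) on the left, and (R4).

\emph{(R1).} Suppose the outer inputs of the first $k$ blocks are live. We show by induction along the run that all states in these blocks are live. At the output of a step, the $W$-component is live by (R1) for $\sigma$, and the $V$-component has not changed. At a response, we apply (R1) for $a$ to a complete branch through the call.

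In particular, if the outer word is admissible, then all states of the run are live. So $t$ and all complete branches are admissible.

\emph{(R2).} Suppose the outer word is admissible and some state of the run is doomed. We claim that the last doomed state belongs to an outer output, which gives (R2).

It does not belong to the input of a step. For if its $V$-component is doomed, then so is the output of that step. And if its $W$-component is doomed, then (R2) for $\sigma$ gives a later doomed state. Nor does it belong to a request, since (R2) for $a$, applied to a complete branch through that call, gives a later doomed state. This proves the claim.

\emph{(R3).} Suppose the outer word is admissible and has no doomed state. By the claim, no state of the run is doomed, so every state has a partner. We choose partners from left to right, using the given ones at outer inputs.

At the output of a step, take the $W'$-components of the partners chosen so far for the inputs of $t$, and extend them by arbitrary partners for the later inputs. By (R3), $\sigma'$ has a word with these input states and the moves of $t$. Its output state at the current step is a partner of ours by (R4). It does not depend on the arbitrary choices, by determinism. We take this state, and copy the $V'$-component from the input of the step.

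At a response, we do the same with $a'$ and a complete branch through the call. By determinism the result depends neither on the branch nor on the arbitrary choices.

Once all partners are chosen, apply (R3) again to $t$ and to each complete branch, now with the final input states. By determinism the resulting words of $\sigma'$ and $a'$ have the output states that we chose. So we have built a run of $\sigma'$ against $a'$ with the required outer word.

\emph{(R4).} Take two runs with admissible outer words whose first $k$ outer inputs have equal moves and related states. We show by induction along the runs that their first $k$ blocks have equal moves and related states. At the output of a step we use (R4) for $\sigma$ and $\sigma'$. At a response we use (R4) for $a$ and $a'$, on complete branches through the two calls. Pointers are part of the moves, so these branches pass through the same earlier positions.
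\end{proof}

\section{Parametric families are strategies}\label{sec:complete}

\subsection{A world of histories}

Fix $f\in(\D_\Pi\To\D_\Sigma)(W)$ and $a\in\D_\Pi(W\times V)$. We will show $f_V(a)=\tr f\cdot a$. All relations in this subsection have the form $\Delta_W\otimes S$, so we name only $S$ and write $\sim_S$. We omit the subscripts on $f$.

One inclusion says that $f$ cannot tell a test from an argument that passes it.

\begin{lem}\label{lem:replay}
$\tr f\cdot a\subseteq f(a)$.
\end{lem}
\begin{proof}
Let $t\otimes\vec v$ be a run against $a$ with $t\in\tr f$. Define $S:\NN\leftrightarrow V$ by
\[
S:=\{(j,v_j)\mid 1\le j\le N\}\cup\{(\bot,v)\mid v\in V\}.
\]
We check that $T_t\sim_S a$. On the left, all states that occur in $T_t$ are live and none is doomed. Condition (R3) holds because the complete branches of the run lie in $a$. On the right, all states are doomed, so Remark~\ref{rem:basic}(3) applies. Condition (R4) follows from determinism of $a$.

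Hence $f(T_t)\sim_S f(a)$. Applying (R3) and (R4) to $t^\circ\in f(T_t)$ shows that the outer word of the run lies in $f(a)$.
\end{proof}

For the other inclusion we must produce a run from a bare result. This is where we use our analogue of a $\kw{Gel}$ type: a world whose states are states of $V$ equipped with witnesses.

\begin{defi}
\emph{Histories} and \emph{entries} are defined inductively. A history is a nonempty finite list of entries. An entry has one of the forms
\[
\kw{outer}(v,g)\qquad\text{or}\qquad\kw{inner}(v,g,o,w,p,w'),
\]
where $v\in V$, $w,w'\in W$, $o$ and $p$ are moves of $\Pi$, and $g$ is a history or the empty list $\epsilon$. Let $H$ be the countable set of histories, with prefix order $\le$. Let $\val h\in V$ be the first component of the last entry of $h$.
\end{defi}

Storing a whole history inside an entry gives us a way to order events:
\begin{equation}\label{eq:order}
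\text{an entry that stores $g$ does not occur in $g$.}\tag{$*$}
\end{equation}

Next we lift $a$ to a strategy $\hat a\in\D_\Pi(W\times H)$ that records what it does. Take a word of $a$ with steps $(o_i,(w_i,v_i)\st p_i,(w'_i,v'_i))$, and any histories $h_i$ with $\val h_i=v_i$. We put into $\hat a$ the word with steps $(o_i,(w_i,h_i)\st p_i,(w'_i,g_i))$, where
\[
g_0:=\epsilon,\qquad g_i:=h_i\cdot\kw{inner}(v'_i,g_{i-1},o_i,w_i,p_i,w'_i).
\]
This set is deterministic because $a$ is. Each of its steps appends one entry to the history.

\begin{lem}[History lemma]\label{lem:history}
$f(a)\subseteq\tr f\cdot a$.
\end{lem}
\begin{proof}
Let $u\in f(a)$ have $n$ steps, and let $v_k$ be the $V$-component of its $k$th input. We first extract a history and then show that it is genuine.

\emph{Extracting the witness.} Let $S:=\{(\val h,h)\mid h\in H\}$. All states are live and none is doomed, and $a\sim_S\hat a$ by the construction of $\hat a$ and determinism. So $f(a)\sim_S f(\hat a)$.

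By (R3) and (R4), any histories $h_k$ with $\val h_k=v_k$ are the input histories of a word of $f(\hat a)$ that becomes $u$ on applying $\val$. By determinism, its $k$th output history $g_k$ depends only on $h_1,\dots,h_k$. We may therefore choose the inputs one after another:
\[
h_1:=[\kw{outer}(v_1,\epsilon)],\qquad h_{k+1}:=g_k\cdot\kw{outer}(v_{k+1},h_k).
\]
Call the resulting word $\hat u\in f(\hat a)$. Put $L:=g_n$, let $N$ be the length of $L$, and let $L_j$ be its prefix of length $j$.

\emph{Nothing is erased.} We claim that
\[
h_1\le g_1<h_2\le g_2<\dots<h_n\le g_n=L .
\]
Fix $k$ and let $S:=\Delta_H\cup\{(h,\bot)\mid h_k\le h\}$. Steps of $\hat a$ extend the history, which gives (R2), and the other conditions for $\hat a\sim_S\hat a$ are immediate. Applying (R2) to $\hat u$, we find $j\ge k$ with $h_k\le g_j$. Either $j=n$ or $g_j<h_{j+1}$, so downward induction on $k$ shows that every $h_k$ is a prefix of $L$.

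In particular $h_k$ and $h_{k+1}$ are comparable. By~\eqref{eq:order} we cannot have $h_{k+1}\le h_k$. So $h_k<h_{k+1}$, which means $h_k\le g_k$. The claim follows, and the intervals $I_k:=[\,|h_k|,|g_k|\,]$ partition $\{1,\dots,N\}$.

\emph{Only the recorded steps matter.} Let $c\in\D_\Pi(W\times\NN)$ consist of those words of $\hat a$ whose histories are all prefixes of $L$, with each history replaced by its length. Define $S:H\leftrightarrow\NN$ by
\[
S:=\{(L_j,j)\mid 1\le j\le N\}\cup\{(h,\bot)\mid h\not\le L\}.
\]
Then $\hat a\sim_S c$. Indeed, all states that occur are live. Condition (R2) holds because an extension of a non-prefix is a non-prefix. Condition (R3) holds in both directions by the definition of $c$, and (R4) holds by determinism of $\hat a$.

The word $\hat u$ has no doomed state. So (R3) and (R4) show that $f(c)$ contains the word $\tilde u$ obtained from $\hat u$ by replacing histories with their lengths.

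\emph{Nothing is forged.} Every step of $c$ takes some counter $j$ to $j+1$. We claim that such a step exists whenever $|h_k|\le j<|g_k|$. Suppose it does not, and let $S:=\{(i,i)\mid i\le j\}$. No step of $c$ leads from a live state to one that is not live, so $c\sim_S c$. The first $k$ inputs of $\tilde u$ are live. Then (R1) gives $|g_k|\le j$, a contradiction.

\emph{Reading off the run.} We define a word $t$ over $W$ with $N$ steps, whose blocks are the intervals $I_k$. Its outer word is $u$ with the $V$-components removed.

For $|h_k|\le j<|g_k|$, some word of $c$ has a step from $j$ to $j+1$. Hence entry $j+1$ of $L$ has the form $\kw{inner}(v,g,o,w,p,w')$, and it determines that step. We give $t$ the call $(o,w\st p,w')$ at $j$. Its pointer is $0$ if $g=\epsilon$, and $|g|-1$ otherwise. In the second case $g$ is the output history of the preceding step of the same word. It is therefore a prefix of $L$, and $|g|\le j$ by~\eqref{eq:order}. So the pointer designates an earlier call.

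No word of $c$ has a step from $|g_k|$, since the next entry of $L$, if there is one, is an $\kw{outer}$ entry. Thus every word of $c$ is a complete branch of $t^\sharp$, and every call lies on one of these branches. So $t$ is a word of $\Pi\To\Sigma$. By the prefix condition on $\Pi$, there are no other complete branches.

We conclude that $T_t=c$ and $t^\circ=\tilde u$, whence $t\in\tr f$. Finally, the complete branches of $t\otimes(\val L_1,\dots,\val L_N)$ lie in $a$ by the definition of $\hat a$. This word is therefore a run against $a$, and its outer word is $u$.
\end{proof}

\subsection{Reflecting relations}

It remains to show that related families have related strategies. For each condition we relate two tests, using the counter to doom the states that we wish to ignore. Conditions (R2) and (R3) share a construction.

Let $R:W\leftrightarrow W'$, and let $t$ be a word over $W$ whose states are all live. Choose $x'_j\in W'_\bot$ with $x_j\mathrel{R}x'_j$ for each input state of $t$. We define $T'\in\D_\Pi(W'\times\NN)$ by changing the states in $T_t$. A call at $j$ may now begin in any state with counter $j$, and it ends in $(x'_{j+1},j+1)$. We omit any branch that would need an $x'_{j+1}$ equal to $\bot$. The counter still determines each output, so $T'$ is deterministic. For a step $i$ of $t$, put
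\[
S_i:=\{(j,\bot)\mid j<i\}\cup\{(j,j)\mid j\ge i\}\cup\{(\bot,j)\mid j\in\NN\}.
\]

\begin{lem}\label{lem:partner}
Suppose that no $y_j$ with $j\ge i$ is doomed, and that either $i=1$ or $x_i$ is doomed. Then $T_t\sim_{R\otimes S_i}T'$.
\end{lem}
\begin{proof}
All output states on both sides are live, which gives (R1). On the right every live state is doomed, which gives (R2) and (R3) there.

On the left, a doomed input $(y_j,j)$ must have $j<i$. The corresponding output $(x_{j+1},j+1)$ is then doomed, by its counter if $j+1<i$ and by $x_i$ otherwise. This gives (R2).

In a branch with no doomed state, none of the $x'_{j+1}$ is $\bot$, and partners of its inputs have the same counters. This gives (R3).

For (R4), related inputs have a common counter $j\ge i$. Both sides then respond as in the call at $j$, with the related states $(x_{j+1},j+1)$ and $(x'_{j+1},j+1)$.
\end{proof}

\begin{prop}\label{prop:reflect}
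If $f$ and $f'$ are related by $(\D_\Pi\To\D_\Sigma)(R)$, then $\tr f\sim_R\tr f'$.
\end{prop}
\begin{proof}
Again it suffices to check (R1)--(R3) on the left, and (R4). Let $t\in\tr f$, so that $t^\circ\in f(T_t)$. For a step $i$ of $t$, let $[i^-,i^+]$ be its block. The corresponding step of $t^\circ$ leads from $(x_{i^-},i^-)$ to $(y_{i^+},i^+)$.

\emph{(R1).} Suppose $x_1,\dots,x_i$ are live and $y_i$ is not. Let $S:=\{(j,\bot)\mid j\le i\}$. A call with live input $(y_j,j)$ has $j<i$, so its output $(x_{j+1},j+1)$ is live. All live states on the left are doomed, so $T_t\sim_{R\otimes S}\emptyset$. Hence $f(T_t)\sim_{R\otimes S}f'(\emptyset)$.

Now (R1) for $t^\circ$ says that $(y_{i^+},i^+)$ is live. This forces $i^+=i$ and makes $y_i$ live, a contradiction. It follows that all states of an admissible word of $\tr f$ are live, and likewise for $\tr f'$.

\emph{(R2).} Suppose $t$ is admissible, $x_i$ is doomed, and no $y_j$ with $j\ge i$ is doomed. Choose any $x'_j$ as above. By Lemma~\ref{lem:partner}, $f(T_t)\sim_{R\otimes S_i}f'(T')$. The word $t^\circ$ is admissible and its input $(x_{i^-},i^-)$ is doomed. But its outputs from that step onward have the form $(y_j,j)$ with $j\ge i$, and none of these is doomed. This contradicts (R2).

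\emph{(R3).} Suppose $t$ is admissible with no doomed state, and let partners $x'_j$ be given. By Lemma~\ref{lem:partner}, $f(T_t)\sim_{R\otimes S_1}f'(T')$. By (R3) and (R4), $f'(T')$ has a word with the moves and counters of $t^\circ$, whose inputs carry the given partners.

By Lemma~\ref{lem:history}, this is the outer word of a run of $\tr f'$ against $T'$. By Lemma~\ref{lem:test}, the run has the moves and counters of $t^\sharp$. Its responses carry the states $x'_j$ by the definition of $T'$. The underlying word of $\tr f'$ is the one required.

\emph{(R4).} Let $t\in\tr f$ and $t'\in\tr f'$ be admissible. Suppose $i$ is the least index at which (R4) fails for them, so that they have equal moves and related states up to the $i$th input. Put
\[
S:=\{(j,j)\mid j\le i\}\cup\{(j,\bot)\mid j\in\NN\}\cup\{(\bot,j)\mid j\in\NN\}.
\]
All states that occur in $T_t$ and $T_{t'}$ are live, and every live state is doomed. So to prove $T_t\sim_{R\otimes S}T_{t'}$ we need only check (R4).

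Take two branches whose inputs have equal moves and related states up to some step. Related counters are equal and at most $i$. So these steps are calls at the same positions in $t$ and $t'$, the last of them at some $j\le i$. If $j=i$, the two requests have the same pointer, the same move and related states, contrary to the choice of $i$. So $j<i$. The responses are then the inputs of step $j+1\le i$, which have equal moves and related states, as required.

Hence $f(T_t)\sim_{R\otimes S}f'(T_{t'})$. Apply (R4) to $t^\circ$ and $t'^\circ$ at the blocks containing $i$. These blocks end in equal moves and related states. In particular their final counters are equal and at most $i$, so both blocks end at $i$. Thus $p_i=p'_i$ and $y_i\mathrel{R}y'_i$, a contradiction.
\end{proof}

We now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be a strategy. Proposition~\ref{prop:sound} with identity relations shows that $\sigma\cdot a$ is a strategy. The map $a\mapsto\sigma\cdot a$ is continuous because a run uses finitely many words of $a$. The same proposition shows that this family is parametric, and that related strategies give related families.

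Conversely, let $f$ be a parametric family. Proposition~\ref{prop:reflect} with $R=\Delta_W$ shows that $\tr f$ is a strategy. For general $R$, it shows that $\tr$ preserves relations.

The two maps are monotone. They are mutually inverse by Lemmas~\ref{lem:test}, \ref{lem:replay} and~\ref{lem:history}. The statement about $\sem\theta$ follows by induction on $\theta$, using Lemma~\ref{lem:ground}.
\end{proof}

\begin{rem}
This section never used the continuity of $f$, nor even its monotonicity. Both are therefore consequences of parametricity.
\end{rem}

\section{Related and future work}\label{sec:related}

\subsection{Related work}

The closest result is O'Hearn and Reynolds' description of first-order types by resumptions~\cite{OR00}. Theorem~\ref{thm:main} extends that description to all types. To make the induction go through we must also compute the relations, and this is the role of Definition~\ref{def:sim}. Sieber proved full abstraction for the second-order fragment of an Algol-like language in a different relational model~\cite{Sie96}. Reddy and Dunphy enrich worlds with monoids of state transformations in order to reason about examples like $M_1$~\cite{RD12}; our theorem does not address their model.

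The ingredients of our strategies are familiar. Reddy interpreted interference-controlled Algol by coherence spaces of traces~\cite{Red96}. Abramsky and McCusker gave a fully abstract game model of Idealized Algol, in which observational equivalence is equality of complete plays~\cite{AM97}. Their plays satisfy visibility and bracketing conditions that ours lack, and $\kappa$ violates bracketing. Letting a function return to earlier points of a conversation with its argument is the backtracking of sequential algorithms~\cite{Cur94}. What we add is that a model defined by relations alone coincides with a model of this kind at every type.

Theorem~\ref{thm:fa} follows Plotkin's pattern of adding constants to fit a given model~\cite{Plo77}. Deducing it from a universal type is a standard argument, surveyed by Longley~\cite{Lon03}.

The plan of the history lemma resembles Cavallo and Harper's use of $\kw{Gel}$-types and iterated parametricity~\cite{CH21}. The world $H$ plays the part of the $\kw{Gel}$-type, $\val$ that of its endpoint, and reading $L$ from the result that of $\kw{ungel}$. History variables themselves are an old device in program verification; see for example~\cite{AL91}. Hofmann, Karbyshev and Seidl use state instrumentation and parametricity to represent pure second-order functionals by strategy trees~\cite{HKS10}.

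\subsection{Future work}

Observation in $\mathrm{IA}^+$ is defined here by denotation at type $\com$. It would be good to have an operational semantics for the scheduler, with an adequacy theorem, and to know how few of the new constants are needed.

Our proof depends on doomed states, so it does not apply to the earlier model of O'Hearn and Tennent. We also leave open whether relations of higher arity exclude $\kappa$. Theorem~\ref{thm:failure} shows that binary relations on states do not enforce the nesting of calls, and it remains to find a comparably simple uniformity condition that does.

\begin{thebibliography}{BCM15}

\bibitem[AL91]{AL91}
M.~Abadi and L.~Lamport.
The existence of refinement mappings.
\emph{Theoretical Computer Science}, 82(2), 1991.

\bibitem[AM97]{AM97}
S.~Abramsky and G.~McCusker.
Linearity, sharing and state: a fully abstract game semantics for Idealized Algol with active expressions.
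In \emph{Algol-like Languages}, volume~2. Birkh\"auser, 1997.

\bibitem[BCM15]{BCM15}
J.-P. Bernardy, T.~Coquand, and G.~Moulin.
A presheaf model of parametric type theory.
\emph{Electronic Notes in Theoretical Computer Science}, 319, 2015.

\bibitem[CH21]{CH21}
E.~Cavallo and R.~Harper.
Internal parametricity for cubical type theory.
\emph{Logical Methods in Computer Science}, 17(4), 2021.

\bibitem[Cur94]{Cur94}
P.-L. Curien.
On the symmetry of sequentiality.
In \emph{Mathematical Foundations of Programming Semantics}, LNCS 802. Springer, 1994.

\bibitem[DNB12]{DNB12}
D.~Dreyer, G.~Neis, and L.~Birkedal.
The impact of higher-order state and control effects on local relational reasoning.
\emph{Journal of Functional Programming}, 22(4--5), 2012.

\bibitem[HKS10]{HKS10}
M.~Hofmann, A.~Karbyshev, and H.~Seidl.
What is a pure functional?
In \emph{ICALP}, 2010.

\bibitem[Lon03]{Lon03}
J.~Longley.
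Universal types and what they are good for.
In \emph{Domain Theory, Logic and Computation}. Kluwer, 2003.

\bibitem[MS88]{MS88}
A.~R. Meyer and K.~Sieber.
Towards fully abstract semantics for local variables.
In \emph{POPL}, 1988.

\bibitem[Ole82]{Ole82}
F.~J. Oles.
\emph{A Category-Theoretic Approach to the Semantics of Programming Languages}.
PhD thesis, Syracuse University, 1982.

\bibitem[OR00]{OR00}
P.~W. O'Hearn and J.~C. Reynolds.
From Algol to polymorphic linear lambda-calculus.
\emph{Journal of the ACM}, 47(1), 2000.

\bibitem[OT95]{OT95}
P.~W. O'Hearn and R.~D. Tennent.
Parametricity and local variables.
\emph{Journal of the ACM}, 42(3), 1995.

\bibitem[Plo77]{Plo77}
G.~D. Plotkin.
LCF considered as a programming language.
\emph{Theoretical Computer Science}, 5(3), 1977.

\bibitem[PS98]{PS98}
A.~M. Pitts and I.~D.~B. Stark.
Operational reasoning for functions with local state.
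In \emph{Higher Order Operational Techniques in Semantics}. Cambridge University Press, 1998.

\bibitem[RD12]{RD12}
U.~S. Reddy and B.~P. Dunphy.
An automata-theoretic model of Idealized Algol.
In \emph{ICALP}, 2012.

\bibitem[Red96]{Red96}
U.~S. Reddy.
Global state considered unnecessary: an introduction to object-based semantics.
\emph{Lisp and Symbolic Computation}, 9(1), 1996.

\bibitem[Rey81]{Rey81}
J.~C. Reynolds.
The essence of Algol.
In \emph{Algorithmic Languages}. North-Holland, 1981.

\bibitem[Sie96]{Sie96}
K.~Sieber.
Full abstraction for the second order subset of an Algol-like language.
\emph{Theoretical Computer Science}, 168(1), 1996.

\end{thebibliography}

\end{document}
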